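\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\wt}{\widetilde}

\title[Weak Perron Numbers on the Ladder Surface]{Every Weak Perron Number is a Stretch Factor on the Ladder Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hillen, Loving, and Wu that the Handel--Miller stretch factors of end-periodic homeomorphisms are exactly the weak Perron numbers. Each such number is realized on the ladder surface by a shift composed with one multitwist.
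\end{abstract}

\maketitle

\section{Introduction}

An end-periodic homeomorphism $f:\Sigma\to\Sigma$ has two Handel--Miller laminations, and it induces a homeomorphism of their intersection, called its \emph{core dynamical system}. The stretch factor $\lambda(f)$ is the exponential of the entropy of this system. For atoroidal maps it is also the growth rate studied by Landry--Minsky--Taylor \cite{LMT}, as is explained in \cite{LW}.

Stretch factors of pseudo-Anosov maps are bi-Perron units by work of Fried \cite{Fried}, whereas Thurston showed that all weak Perron numbers occur as growth rates in dimension one \cite{Thurston}. Hillen--Loving--Wu \cite{HLW} proved that end-periodic maps follow the one-dimensional pattern.

\begin{maintheorem}[Hillen--Loving--Wu]
The stretch factors of end-periodic homeomorphisms are exactly the weak Perron numbers. Each of them occurs on a connected surface with finitely many ends, all accumulated by genus.
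\end{maintheorem}

Cantwell--Conlon--Fenley showed that a core dynamical system is always a shift of finite type \cite[Theorem~9.2]{CCF}, so stretch factors are weak Perron. The difficulty is to realize a given number. In \cite{HLW} this is done by starting from a piecewise linear map of rectangles and building a surface around it. That requires attaching infinite strips, making infinitely many edge identifications, resolving the singular points, and doubling. Further modifications then make the surface connected and of infinite type.

Our contribution is a shorter proof, in which the surface comes first and the map is given by a formula. It also yields more. Recall that the \emph{ladder surface} is the connected orientable surface with two ends, both accumulated by genus.

\begin{theorem}\label{thm:shift}
Let $M$ be a square non-negative integer matrix that is not nilpotent. There is an end-periodic homeomorphism of the ladder surface whose core dynamical system is topologically conjugate to the edge shift of $M$.
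\end{theorem}

The map is $f=\rho\circ T$, where $\rho$ is a shift of the ladder and $T$ is the Dehn twist about a multicurve $C$ whose intersections with $\rho(C)$ are counted by $M$. Iterating $f$ amounts to twisting about each translate of $C$ once, in order. No cancellation occurs, and we can write down the leaves of the laminations as edge paths in a graph. The possibility of working on the ladder surface was raised in the last section of \cite{HLW}. We use no result of that paper.

Composing a shift with Dehn twists is a standard source of end-periodic maps; see \cite[Section~2 and Example~4.13]{CCF}. The closest precedent is due to Loving--Wu \cite{LW}, who show that one such map has stretch factor $2$. The idea of arranging twists so that nothing cancels comes from Penner's construction \cite{Penner}, and our labeling of leaves by nested words is in the spirit of Bratteli--Vershik codings \cite{HPS}.

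\subsection*{Structure of the Paper}
Section~\ref{sec:background} collects the definitions and the results we quote, and Section~\ref{sec:warmup} illustrates the idea for integers. We build the surface and the map in Section~\ref{sec:map}, and replace geodesics by edge paths in Section~\ref{sec:paths}. Both theorems are proved in Section~\ref{sec:core}. Section~\ref{sec:discussion} contains a further question.

\section{Background}\label{sec:background}

\subsection{End-periodic homeomorphisms}

Let $\Sigma$ be an orientable surface of infinite type with finitely many ends, all accumulated by genus. A homeomorphism $f$ of $\Sigma$ is \emph{end-periodic} if, for some $m>0$, each end has a neighborhood whose iterates under $f^m$ or under $f^{-m}$ are nested and form a neighborhood basis of that end. The end is called \emph{attracting} or \emph{repelling} accordingly. Let $U_+$ and $U_-$ be unions of such neighborhoods of the attracting and repelling ends, with $f^{\pm1}(U_\pm)\subsetneq U_\pm$, bounded by essential multicurves $j_\pm$. These multicurves are called \emph{junctures}.

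Give $\Sigma$ a \emph{standard} hyperbolic metric, that is, a complete one containing no isometric copy of a half-plane. Let $\mathcal J^\pm$ be the union of the geodesic representatives of the multicurves $f^n(j_\pm)$, $n\in\Z$. The \emph{Handel--Miller laminations} are
\[
\Lambda^+=\overline{\mathcal J^-}-\mathcal J^-,\qquad
\Lambda^-=\overline{\mathcal J^+}-\mathcal J^+ .
\]
Put $K=\Lambda^+\cap\Lambda^-$.

\begin{theorem}[{\cite[Theorems~4.54 and~9.2]{CCF}}]\label{thm:CCF}
The map $f$ is isotopic to a homeomorphism $h$ preserving $\Lambda^+$ and $\Lambda^-$. The restriction $h|_K$ is topologically conjugate to a two-sided shift of finite type.
\end{theorem}

The system $h|_K$ is the \emph{core dynamical system} of $f$. Up to conjugacy it does not depend on the junctures or the metric \cite{CCF}. The \emph{stretch factor} $\lambda(f)$ is the spectral radius of the incidence matrix of this shift, or equivalently the exponential of the topological entropy of $h|_K$. As usual, we disregard the case $K=\emptyset$.

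Lifts of homeomorphisms to the universal cover $\HH$ extend to the circle at infinity, and isotopic maps have lifts with the same extension \cite{CC}. So $h|_K$ is computed by the following rule.
\begin{itemize}
\item[($*$)] Let $\alpha$ and $\beta$ be crossing leaves of the lifted laminations $\wt\Lambda^+$ and $\wt\Lambda^-$. If a lift of $f$ takes their endpoints to those of the geodesics $\alpha'$ and $\beta'$, then $h$ takes the projection of $\alpha\cap\beta$ to the projection of $\alpha'\cap\beta'$.
\end{itemize}

\subsection{Perron--Frobenius theory}

A square non-negative integer matrix $M=(m_{pq})$ defines a directed graph with $m_{pq}$ edges from $p$ to $q$. The \emph{edge shift} of $M$ is the map $(e_k)\mapsto(e_{k+1})$ on the space of bi-infinite directed paths in this graph. This space is non-empty exactly when $M$ is not nilpotent, and the entropy is then the logarithm of the spectral radius of $M$ \cite[Chapter~4]{LM}.

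A positive algebraic integer is \emph{Perron} if it exceeds the absolute value of each of its other Galois conjugates. A positive number is \emph{weak Perron} if some positive integer power of it is Perron.

\begin{theorem}[Perron--Frobenius, Lind]\label{thm:Lind}
The spectral radii of non-nilpotent non-negative integer matrices are exactly the weak Perron numbers.
\end{theorem}

Indeed, the Perron numbers are the spectral radii of primitive non-negative integer matrices \cite{Lind}. Subdividing every edge of a graph into $d$ edges replaces the spectral radius by its $d$-th root. Conversely, a non-nilpotent non-negative matrix has a power whose spectral radius is that of a primitive diagonal block.

\section{Warm Up: Integers}\label{sec:warmup}

This section is only motivation. Let $\rho$ be a shift of the ladder surface and let $j_0$ be a curve separating its ends. Put $j_k=\rho^k(j_0)$. Suppose that $C_k=\rho^k(C_0)$ is a simple closed curve between $j_{k-1}$ and $j_{k+1}$, which crosses $j_k$ twice and crosses $C_{k+1}$ in $d$ points. If $T_k$ is the twist about $C_k$ and $f=\rho T_0$, then
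\[
f^n(j_0)=T_1T_2\cdots T_n(j_n).
\]
The twist $T_n$ inserts two circuits of $C_n$ into $j_n$. The twist $T_{n-1}$ inserts $d$ circuits of $C_{n-1}$ into each of these, and so on. In the end there are $2d^{\,n-1}$ circuits of $C_1$, each labeled by a choice of one crossing at every level. In the limit these labels become the coordinates of the full shift on $d$ symbols. To treat a general matrix we replace $C_0$ by a multicurve.

\section{The End-Periodic Map}\label{sec:map}

From now on, fix an $r\times r$ matrix $M$ as in Theorem~\ref{thm:shift}. Start with the oriented cylinder $S^1\times\R$, the translation $\rho(\theta,y)=(\theta,y+1)$, and the circles $j_k=S^1\times\{k\}$. Carry out the following three steps $\rho$-equivariantly.

\begin{enumerate}
\item Draw immersed closed curves $c_1,\dots,c_r$ in $S^1\times(-1,1)$, each crossing $j_0$, so that $\rho(c_p)$ crosses $c_q$ at least $m_{pq}$ times. Both curves enter $S^1\times(0,1)$, so crossings can be added there by finger moves. Put the family of all $j_k$ and $\rho^k(c_p)$ in general position.
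\item For each pair $(p,q)$, keep $m_{pq}$ of the crossings of $\rho(c_p)$ with $c_q$, together with their translates. Keep also all crossings on the circles $j_k$. Remove every other crossing, including self-crossings, by attaching a small orientable handle that carries one strand over the other.
\item Attach one more handle inside each complementary region of the resulting family of curves.
\end{enumerate}

The result is a ladder surface $\Sigma$ on which $\rho$ acts freely with compact quotient. Each $j_k$ still separates the two ends. Put
\[
C_k=\rho^k(c_1\cup\dots\cup c_r),\qquad V_k=C_k\cap C_{k+1},\qquad
\Gamma=\bigcup_{k\in\Z}(C_k\cup j_k).
\]
Then $C_k$ consists of $r$ disjoint simple closed curves. They lie strictly between $j_{k-1}$ and $j_{k+1}$, and each crosses $j_k$. The set $\Gamma$ is a $4$-valent graph whose vertices are the points of the sets $V_k$ and $C_k\cap j_k$. We identify $V_0$ with the edge set of the graph of $M$, regarding the $m_{pq}$ points of $\rho(c_p)\cap c_q$ as the edges from $p$ to $q$.

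Give each component of $C_0$ a thin annular neighborhood with oriented coordinates $(\R/\Z)\times[-1,1]$, meeting $\Gamma$ in its core and in finitely many arcs $\{s\}\times[-1,1]$. Let $T_0$ be the multitwist given on these annuli by
\begin{equation}\label{eq:twist}
(s,u)\longmapsto\Big(s+\frac{u+1}{2},\,u\Big)
\end{equation}
and by the identity elsewhere. Put $T_k=\rho^kT_0\rho^{-k}$, and define
\[
f=\rho\, T_0=T_1\rho .
\]

\begin{proposition}\label{prop:endperiodic}
The map $f$ is end-periodic, with junctures $j_+=j_1$ and $j_-=j_0$. For $n\ge1$,
\begin{align*}
f^{n}(j_0)&=T_1T_2\cdots T_n(j_n), & f^{-n}(j_0)&=j_{-n},\\
f^{-n}(j_1)&=T_0^{-1}T_{-1}^{-1}\cdots T_{1-n}^{-1}(j_{1-n}), & f^{n}(j_1)&=j_{1+n}.
\end{align*}
\end{proposition}

\begin{proof}
The support of $T_0$ lies between $j_{-1}$ and $j_1$. So $f=\rho$ on and above $j_1$, and $f^{-1}=\rho^{-1}$ on and below $j_0$. This gives the first assertion and the formulas on the right. Those on the left follow from $\rho T_k=T_{k+1}\rho$.
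\end{proof}

The two rows of formulas are exchanged if we replace each index $k$ by $1-k$ and invert $f$ and the twists. We call this formal substitution \emph{the symmetry}. It exchanges $V_k$ with $V_{-k}$ and turns each argument about $\Lambda^+$ below into one about $\Lambda^-$.

\section{Straightening Edge Paths}\label{sec:paths}

Let $N$ be a regular neighborhood of the connected $4$-valent graph $\Gamma/\rho$ in the closed surface $\Sigma/\rho$. It has negative Euler characteristic, and by step (3) so does each component of its complement. Hence $\Sigma/\rho$ has a hyperbolic metric in which $\partial N$ is geodesic. Pull this metric back to $\Sigma$. It is standard, since it is complete and its injectivity radius is bounded above. Note that $\rho$ is an isometry and $T_0$ is bi-Lipschitz.

All our edge paths are unoriented and \emph{reduced}, meaning that they never backtrack. A \emph{line} is a bi-infinite reduced edge path in the preimage $\wt\Gamma\subset\HH$ of $\Gamma$. Lines $\ell_i$ \emph{converge} to $\ell$ if each edge of $\ell$ belongs to $\ell_i$ for all large $i$. Put $\Gamma^+=\bigcup_{k\ge1}C_k$ and $\Gamma^-=\bigcup_{k\le0}C_k$.

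\begin{lemma}\label{lem:straight}
Every line $\ell$ is at uniformly bounded Hausdorff distance from a unique geodesic $\ell^*$. Moreover:
\begin{itemize}
\item[(a)] The map $\ell\mapsto\ell^*$ is injective and continuous. A sequence of lines whose geodesics meet a fixed compact set has a convergent subsequence.
\item[(b)] Let $a$ be a line over $\Gamma^+$ and $b$ a line over $\Gamma^-$. Then $a^*$ meets $b^*$ if and only if $a$ meets $b$. In that case $a\cap b$ is a single vertex over $V_0$, and $a^*$ crosses $b^*$ transversely.
\end{itemize}
\end{lemma}

\begin{proof}
The components of the preimage of $N$ in $\HH$ are disjoint closed convex sets, each a universal cover of $N$. Each contains exactly one component of $\wt\Gamma$, which is therefore a tree. The group $\pi_1N$ acts properly and cocompactly on both the tree and the convex set, so the tree is quasi-isometrically embedded in $\HH$. Thus lines are uniform quasi-geodesics, and the space of ends of each tree embeds in $\partial\HH$ \cite[I.8.19, III.H.1.7, III.H.3.9]{BH}. By convexity, $\ell^*$ lies in the same convex set as $\ell$, so lines in different trees have disjoint geodesics. Together with the local finiteness of $\wt\Gamma$, this proves the first assertion and (a).

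For (b) we may assume that $a$ and $b$ lie in the same tree. They share no edge, so they have four distinct endpoints and at most one common point. A common point lies over $\Gamma^+\cap\Gamma^-=V_0$. There $a$ follows $C_1$ and $b$ follows $C_0$, so the lines cross. Hence the endpoints of $a$ separate those of $b$ exactly when $a$ meets $b$.
\end{proof}

Twisting has a simple description in terms of edge paths. Let $\gamma$ be a reduced path in $\Gamma$ with no edge or endpoint in $C_k$. Define $t_k\gamma$ as follows: each time $\gamma$ crosses a component of $C_k$, turn right, make one circuit of that component, and continue along $\gamma$. Define $\bar t_k\gamma$ in the same way, turning left. Neither depends on the direction in which $\gamma$ is traversed. Both paths are reduced, because the inserted edges do not occur in $\gamma$.

By \eqref{eq:twist}, the paths $t_k\gamma$ and $\bar t_k\gamma$ are obtained from $T_k(\gamma)$ and $T_k^{-1}(\gamma)$ by homotopies within the annuli that move points a bounded distance. By Proposition~\ref{prop:endperiodic}, the curve $f^n(j_0)$ is therefore homotopic to the cyclically reduced closed path
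\[
\gamma_n=t_1t_2\cdots t_n(j_n)\qquad(n\ge1).
\]
The lifts of its geodesic representative are the geodesics $\ell^*$, where $\ell$ is a line lifting $\gamma_n$.

\section{The Core Dynamical System}\label{sec:core}

\begin{definition}
A \emph{chain} is a sequence of vertices $x_k\in V_k$, indexed by an interval of integers, in which consecutive terms $x_{k-1}$ and $x_k$ lie on the same component of $C_k$. Let $X\subset\prod_kV_k$ be the compact space of bi-infinite chains, and define $\sigma:X\to X$ by $(\sigma x)_k=\rho(x_{k-1})$.
\end{definition}

Put $e_k=\rho^k(x_{-k})\in V_0$. The chain condition says that $e_k\in c_q$ and $e_{k+1}\in\rho(c_q)$ for the same $q$, that is, the edge $e_k$ ends where $e_{k+1}$ begins. So $x\mapsto(e_k)$ conjugates $\sigma$ to the edge shift of $M$. We will show that $\sigma$ is also conjugate to $h|_K$.

\subsection{The leaves of a chain}

Let $(x_m,\dots,x_n)$ be a chain with $m<n$. Let $L_k$ be the circuit of a component of $C_k$ that begins and ends at $x_k$, and set
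\[
w(x_m,\dots,x_n)=t_{m+1}\cdots t_{n-1}(L_n).
\]
The circuit $L_n$ visits $x_{n-1}$ exactly once. There $t_{n-1}$ inserts $L_{n-1}$, which visits $x_{n-2}$ exactly once, and so on. This singles out one visit of $w(x_m,\dots,x_n)$ to $x_m$, which we call its \emph{mark}.

Since $t_n$ inserts $L_n$ between two edges of $L_{n+1}$, the path $w(x_m,\dots,x_{n+1})$ contains $w(x_m,\dots,x_n)$, with the same mark and with an edge of $C_{n+1}$ adjoining it on each side. So for an infinite chain $x$ these paths exhaust a marked bi-infinite reduced path
\[
a_m(x)=\bigcup_{n>m}w(x_m,\dots,x_n)\ \subset\ \bigcup_{k>m}C_k .
\]
This marked path determines $(x_k)_{k\ge m}$: if we walk away from the mark in either direction, the first edge of $C_{k+1}$ that we traverse begins at $x_k$.

By the symmetry, $(x_k)_{k\le m}$ determines, and is determined by, a marked path $b_m(x)\subset\bigcup_{k\le m}C_k$. It is the union over $n<m$ of the paths $\bar t_m\cdots\bar t_{n+2}(L_n')$, where $L'_n$ is the circuit in $C_{n+1}$ based at $x_n$. Its mark is again a visit to $x_m$. For $x\in X$, the definitions give
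\begin{equation}\label{eq:step}
a_{-1}(x)=t_0\,a_0(x),\qquad b_0(x)=\bar t_0\,b_{-1}(x),
\end{equation}
where in both cases the new mark lies on the circuit inserted at the old mark. They also give
\begin{equation}\label{eq:rho}
\rho\,a_{-1}(x)=a_0(\sigma x),\qquad \rho\,b_{-1}(x)=b_0(\sigma x).
\end{equation}

\begin{lemma}\label{lem:leaves}
\leavevmode
\begin{itemize}
\item[(a)] If $x=(x_k)_{k\ge0}$ is a chain and $a$ is a lift of $a_0(x)$, then $a^*$ is a leaf of $\wt\Lambda^+$.
\item[(b)] Every point of $\wt\Lambda^+$ lies on $a^*$ for a line $a$ over $\Gamma^+$ with the following property. If $v\in a$ is a vertex over $V_0$, then $a$, marked at $v$, is a lift of $a_0(x)$ for some chain $x=(x_k)_{k\ge0}$.
\end{itemize}
The same holds for $\wt\Lambda^-$, $\Gamma^-$, $b_0$, and chains $(x_k)_{k\le0}$.
\end{lemma}

\begin{proof}
(a) Let $n\ge2$. Since $j_n$ crosses every component of $C_n$, the path $t_n(j_n)$ visits $x_{n-1}$. Hence $\gamma_n$ contains $w(x_0,\dots,x_{n-1})$. It follows that $a$ is a limit of lifts of the $\gamma_n$, so $a^*$ is a lifted leaf of the lamination $\overline{\mathcal J^-}$ by Lemma~\ref{lem:straight}(a). The path $a_0(x)$ has infinitely many distinct edges, so $a$ is not a lift of any $\gamma_n$ or $j_k$. By the injectivity in Lemma~\ref{lem:straight}(a), the leaf $a^*$ does not lie over $\mathcal J^-$.

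(b) Let $z\in\wt\Lambda^+$. Its projection lies in $\overline{\mathcal J^-}$ but on none of the closed geodesics in $\mathcal J^-$. The geodesic representatives of $f^{-n}(j_0)=\rho^{-n}(j_0)$ leave every compact set as $n\to\infty$. So $z$ is a limit of points $z_i\in\ell_i^*$, where $\ell_i$ lifts $\gamma_{n_i}$ and $n_i\to\infty$. By Lemma~\ref{lem:straight}(a) we may assume that $\ell_i$ converges to a line $a$, and then $z\in a^*$. Since $\gamma_n\subset\Gamma^+\cup j_n$, the line $a$ lies over $\Gamma^+$.

Now consider any visit of $\gamma_n$ to a vertex $x_0\in V_0$, where $n\ge2$. The path $t_2\cdots t_n(j_n)$ misses $V_0$ and meets $C_1$ only in $V_1$. So the visit belongs to a circuit inserted by $t_1$ at a visit to some $x_1\in V_1$. That visit in turn belongs to a circuit inserted by $t_2$, and so on. We obtain a chain $(x_0,\dots,x_{n-1})$ such that the given visit is the mark of a copy of $w(x_0,\dots,x_{n-1})$ in $\gamma_n$.

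If $v\in a$ lies over $V_0$, then $v\in\ell_i$ for large $i$, and so $v$ determines such a chain for each large $i$. The sets $V_k$ are finite, so a subsequence of these chains converges termwise to an infinite chain $x$. For every $n$, the line $a$ then contains the lift of $w(x_0,\dots,x_n)$ marked at $v$, as required.

The last assertion follows by the symmetry.
\end{proof}

\subsection{The conjugacy}

Given $x\in X$, choose a vertex $v\in\wt\Gamma$ over $x_0$, and let $a$ and $b$ be the lifts of $a_0(x)$ and $b_0(x)$ marked at $v$. By Lemmas~\ref{lem:straight}(b) and~\ref{lem:leaves}(a), the geodesics $a^*$ and $b^*$ are leaves of $\wt\Lambda^+$ and $\wt\Lambda^-$ that cross at one point. Let $\pi(x)\in K$ be the projection of that point to $\Sigma$. It does not depend on $v$.

\begin{proposition}\label{prop:homeo}
The map $\pi:X\to K$ is a homeomorphism.
\end{proposition}

\begin{proof}
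Any finite parts of $a$ and $b$ depend on only finitely many of the $x_k$, so $\pi$ is continuous by Lemma~\ref{lem:straight}(a).

The point $a^*\cap b^*$ determines the two leaves through it. These determine the lines $a$ and $b$, hence the vertex $v=a\cap b$, hence the marked paths $a_0(x)$ and $b_0(x)$, and hence $x$. So $\pi$ is injective.

A point of $\wt\Lambda^+\cap\wt\Lambda^-$ lies in $a^*\cap b^*$ for lines $a$ and $b$ as in Lemma~\ref{lem:leaves}(b). By Lemma~\ref{lem:straight}(b) these lines share a vertex $v$ over $V_0$. Marking both at $v$ gives chains $(x_k)_{k\ge0}$ and $(x_k)_{k\le0}$ with the same $x_0$. Together they form an $x\in X$, and $\pi(x)$ is the projection of the given point. So $\pi$ is surjective. Since $X$ is compact, $\pi$ is a homeomorphism.
\end{proof}

\begin{proposition}\label{prop:conj}
We have $h\circ\pi=\pi\circ\sigma$.
\end{proposition}

\begin{proof}
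Let $x$, $v$, $a$, and $b$ be as in the definition of $\pi$. The annulus of $T_0$ containing $x_0$ and $x_{-1}$ lifts to a strip $\R\times[-1,1]$, in which we may take $v=(0,0)$. Let $v'=(s,0)$ be the lift of $x_{-1}$ with $0<s<1$. Let $a'$ and $b'$ be the lifts of $a_{-1}(x)$ and $b_{-1}(x)$ marked at $v'$. Finally, let $\wt T$ be the lift of $T_0$ given on the strip by \eqref{eq:twist}.

The line $a$ crosses the strip along $\{0\}\times[-1,1]$. So $\wt T(a)$ is at bounded distance from the lift of $t_0\,a_0(x)$ in which the circuit inserted at the mark is $[0,1]\times\{0\}$. This segment contains $v'$, so by \eqref{eq:step} that lift is $a'$.

Likewise, $b'$ crosses the strip along $\{s\}\times[-1,1]$. So $\wt T^{-1}(b')$ is at bounded distance from the lift of $\bar t_0\,b_{-1}(x)$ in which the circuit inserted at the mark is $[s-1,s]\times\{0\}$. This segment contains $v$, so by \eqref{eq:step} that lift is $b$.

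Thus $\wt T$ takes the endpoints of $a$ and $b$ to those of $a'$ and $b'$. By \eqref{eq:rho}, a lift $\wt\rho$ of $\rho$ takes $a'$ and $b'$ to lifts of $a_0(\sigma x)$ and $b_0(\sigma x)$ with a common mark. Applying ($*$) to the lift $\wt\rho\,\wt T$ of $f$ gives $h(\pi(x))=\pi(\sigma x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift} and the Main Theorem]
Propositions~\ref{prop:endperiodic}, \ref{prop:homeo}, and~\ref{prop:conj} prove Theorem~\ref{thm:shift}. If $\lambda$ is weak Perron, Theorem~\ref{thm:Lind} gives a matrix $M$ with spectral radius $\lambda$. The corresponding homeomorphism $f$ of the ladder surface has a core dynamical system of entropy $\log\lambda$, so $\lambda(f)=\lambda$. Conversely, every stretch factor is weak Perron by Theorems~\ref{thm:CCF} and~\ref{thm:Lind}.
\end{proof}

\section{Discussion and Further Questions}\label{sec:discussion}

Every shift of finite type is conjugate to an edge shift \cite[Chapter~2]{LM}. So Theorem~\ref{thm:shift} is a converse to Theorem~\ref{thm:CCF}: up to conjugacy, the non-empty core dynamical systems are exactly the non-empty shifts of finite type.

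Like the maps in \cite{HLW}, ours are reducible. A curve in one of the handles added in step (3) is simply shifted from the repelling end to the attracting end. Hillen--Loving--Wu ask which weak Perron numbers are stretch factors of irreducible end-periodic maps, and our argument does not settle this. Theorem~\ref{thm:shift} suggests a finer version of their question.

\begin{question}
Which shifts of finite type are core dynamical systems of irreducible, or strongly irreducible, end-periodic homeomorphisms?
\end{question}

\end{document}
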